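\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{theoremprime}{Theorem 1$'$}

\title{Commitment, Randomization, and Uniqueness:\\
A Short Proof of the Kamenica--Lin Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does a Sender who gains from randomization also gain from commitment?
Kamenica and Lin proved that, in a generic finite Sender-Receiver game, each
of these gains is positive exactly when the other is. We give a short proof
of their theorem. The persuasion problem is a linear program, so generically
it has a single solution. If Receiver mixed at the optimum, the realizations
of her lottery would give several solutions. This observation replaces the
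rank conditions and the belief-splitting construction of the original proof.

\bigskip
\noindent\textit{Keywords}: Bayesian persuasion; cheap talk; linear programming

\noindent\textit{JEL Codes}: C72, D83
\end{abstract}

\section{Introduction}

Sometimes cheap talk is as good as commitment. \citet{KL} identify when: with
finitely many states and actions, and for almost all preferences, Sender can
reach his Bayesian persuasion payoff by cheap talk exactly when he can reach
it with a partitional experiment.

The difficult part of their proof is to show that Receiver does not mix when
Sender gets his persuasion payoff. They stack both players' payoff
differences on top of an identity matrix and prove that, generically, every
selection of rows has full rank. At a belief where Receiver mixes, they then
compare the dimensions of two kernels to find a direction that preserves her
indifferences and breaks one of Sender's. Finally, they split the belief in
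that direction to build a better experiment.

We show that none of this is needed. Receiver's preferences determine a
polytope of attainable outcomes, and Sender's preferences determine a linear
objective. Generically, the maximizer is unique. Suppose Receiver mixes after
some message, and replace her lottery by one of its realizations, leaving
Sender's strategy alone. The outcomes obtained in this way are attainable and
distinct, and they average to the original outcome. The original outcome is
therefore not the unique maximizer.

This gives the main theorem of Kamenica and Lin (Theorem~\ref{thm:main}),
including its three-way version and both their measure-theoretic and their
topological notion of genericity. It also gives their result on randomization
in cheap talk (Theorem~\ref{thm:talk}). The complete argument is in
Appendices~\ref{app:outcomes}--\ref{app:talk}. In a supplement that those
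proofs do not use, we check that a variant of one step covers every
environment to which the original proofs apply (Theorem~\ref{thm:scope}).

\subsection*{Illustrative example}

Consider a version of the leading example of \citet{KG}. A product is good
with probability $\frac13$. The buyer is willing to buy when she thinks it is
good with probability at least $\frac12$, and the seller always wants a sale.
Let $x$ and $y$ be the probabilities of selling a good and a bad product.
With commitment, the seller can attain the pairs $(x,y)$ in the triangle with
vertices $(0,0)$, $(1,0)$, and $(1,\frac12)$. His unique optimum is
$(1,\frac12)$, which leaves the sale of a bad product to chance.

Who would toss the coin in a cheap-talk equilibrium with this outcome? Not
the buyer: if she mixed after some message, then always buying and never
buying after that message would give two points of the triangle with the
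vertex $(1,\frac12)$ strictly between them. Not the seller either: facing a
buyer who does not mix, he would have to be indifferent between a sure sale
and no sale. So there is no such equilibrium, and commitment is valuable. The
general proof consists of the same two steps.

\subsection*{Related literature}

The models being compared are those of \citet{CS} and \citet{KG}. The
theorems are due to \citet{KL}, whose proof is the only earlier one we know.
We keep their plan of ruling out mixing first by Receiver and then by Sender.
The argument for Sender and the perturbation that proves the converse
direction are also theirs, and we give both in condensed form. Our
contribution is the argument for Receiver, which removes the need for their
scant-indifferences condition and for the three results about it (their
Lemmas 2--4).

The ingredients are standard. The reduction to obedient recommendations
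appears in \citet{KG} and \citet{BM}. Generic uniqueness of the solution of a
linear program is folklore, and \citet{ABJS} note it for persuasion; we
include a proof. That paper also shows that efficient cheap-talk outcomes are
generically pure, with all feasible outcomes, rather than the obedient ones,
as the benchmark. Closest in method are \citet{RSY}. They show that a regular
Nash equilibrium in which three or more players mix is not an extreme
correlated equilibrium, so that it can be improved for a generic objective,
and they point out the analogy with Kamenica and Lin's theorem. We apply the
same principle, that a non-extreme point is generically suboptimal, to
Receiver's mixing.

\section{Set-up and definitions}

\subsubsection*{Environments and genericity}

We work in the model of \citet{KL}. Fix finite sets $\Omega$ of states and
$A$ of actions, and a full-support prior $\mu_0$. An \emph{environment} is a
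pair of utility functions $u_S,u_R\in[0,1]^{A\times\Omega}$, for Sender (he)
and Receiver (she). A claim holds \emph{generically} if it holds outside a
closed set of environments of Lebesgue measure zero. Such a claim holds on a
set that is open, dense, and of full measure.

\subsubsection*{Profiles and best responses}

The message set $M$ is finite, with $|M|\ge|A|$.\footnote{Kamenica and Lin
make the stronger assumption $|M|>\max\{|\Omega|,|A|\}$.} A \emph{profile}
consists of strategies $\sigma:\Omega\to\Delta M$ and $\rho:M\to\Delta A$. It
is \emph{partitional} if $\sigma$ is deterministic. A message $m$ is \emph{on
path} if it has positive probability, in which case $\mu_m$ denotes the
posterior it induces. We write $U_S(\sigma,\rho)$ for Sender's expected
utility.

A profile is \emph{R-BR} if $\rho$ is a best response to $\sigma$: after each
on-path $m$, Receiver plays only best replies to $\mu_m$. It is \emph{S-BR}
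if $\sigma$ is a best response to $\rho$: in each state, Sender uses only
messages that maximize his expected utility in that state. A \emph{cheap-talk
equilibrium} has both properties.

\subsubsection*{Values of commitment and of randomization}

Let $V$, the \emph{persuasion payoff}, be the maximum of $U_S$ over R-BR
profiles. An R-BR profile attaining it is \emph{optimal}. Let $W$ be the
maximum of $U_S$ over cheap-talk equilibria, so that $W\le V$. Let $V^p$ and
$W^p$ be the corresponding maxima when profiles must also be
partitional.\footnote{All four sets of profiles are compact and contain a
babbling equilibrium, so the maxima exist.} In Kamenica and Lin's
terminology, \emph{commitment is valuable} when $W<V$, \emph{committed Sender
values randomization} when $V^p<V$, and \emph{cheap-talk Sender values
randomization} when $W^p<W$.

\section{Commitment and randomization in persuasion}

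\begin{thm}[Kamenica and Lin]\label{thm:main}
Generically, $W<V$ if and only if $V^p<V$.
\end{thm}

The if direction follows the example. Take a cheap-talk equilibrium that pays
$V$. Because the optimal outcome is unique, Receiver does not mix on path.
Sender is then choosing from a menu of sure actions, and in each state he has
a single favorite. So the action is a function of the state, and announcing
it is an optimal partitional experiment.

For the only-if direction, take an optimal partitional experiment.
Generically, Receiver's replies to it are strict, so they survive small
changes in the experiment. If Sender had a profitable deviation, he could
commit to playing it with small probability and earn more than $V$. The
Appendix gives the formal proofs.

\section{Commitment and randomization in cheap talk}

\begin{thm}[Kamenica and Lin]\label{thm:talk}
Generically, $W^p<W$ implies $W<V$.
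\end{thm}

No further idea is required. In the partitional profile just constructed from
an equilibrium paying $V$, Sender gets his favorite action on the menu in
every state. That profile is therefore itself an equilibrium.

\section{Which environments are covered?}

Two proofs of a generic statement may discard different null sets. For a
reader interested in a particular environment, we record that the
environments treated by Kamenica and Lin can all be handled in the same
framework.

Write $u_i(a)$ for the vector $u_i(a,\cdot)\in\mathbb R^\Omega$. Let $T^a$ be
the matrix whose rows are $u_S(c)-u_S(a)$ and $u_R(c)-u_R(a)$ for $c\ne a$,
together with the unit vectors of $\mathbb R^\Omega$. Their
\emph{scant-indifferences} condition asks that every selection of rows from
each $T^a$ have full rank.

\begin{thm}[Kamenica and Lin]\label{thm:scope}
Suppose that scant-indifferences holds, or that $u_S(a,\omega)=v(a)$ for an
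injective function $v$. Then $W^p<W$ implies $W<V$, and so does $V^p<V$. If,
in addition, Receiver has a unique best reply to $\mu_0(\cdot|E)$ for every
nonempty $E\subseteq\Omega$, then $W<V$ implies $V^p<V$.
\end{thm}

The second case gives their results for state-independent preferences (their
Theorems 4 and 5). Only the step that rules out mixing by Receiver has to
change.

\appendix
\section{Appendix}

\subsection{Outcomes and direct profiles}\label{app:outcomes}

The \emph{outcome} of a profile is the joint distribution
$\pi(a,\omega)=\mu_0(\omega)\sum_m\sigma(m|\omega)\rho(a|m)$. It pays Sender
$u_S\cdot\pi$. Let $A_\pi$ be the set of actions with positive probability
under $\pi$, and let $P\subseteq\mathbb R^{A\times\Omega}$ be the polytope
defined by
\begin{equation}\label{eq:P}
\pi\ge0,\qquad
\sum_a\pi(a,\cdot)=\mu_0,\qquad
\sum_\omega\pi(a,\omega)\,[u_R(a,\omega)-u_R(b,\omega)]\ge0
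\quad\text{for all }a,b.
\end{equation}

The outcome of an R-BR profile lies in $P$, since otherwise Receiver would
gain by always playing some $b$ in place of some $a$. Conversely, label
messages so that $A\subseteq M$. Each $\pi\in P$ is the outcome of its
\emph{direct profile}: in state $\omega$, Sender recommends $a$ with
probability $\pi(a,\omega)/\mu_0(\omega)$; Receiver obeys recommendations in
$A_\pi$ and answers every other message with a fixed action in $A_\pi$. This
profile is R-BR by \eqref{eq:P}. Hence $V=\max_{\pi\in P}u_S\cdot\pi$.

\subsection{Generic environments}

\begin{lem}\label{lem:generic}
The following hold generically.
\begin{itemize}
\item[\textup{(U)}] The function $\pi\mapsto u_S\cdot\pi$ has a unique
maximizer on $P$.
\item[\textup{(S)}] In no state is Sender indifferent between two distinct
actions.
\item[\textup{(R)}] Receiver has a unique best reply to $\mu_0(\cdot|E)$ for
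every nonempty $E\subseteq\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Conditions (S) and (R) hold outside finitely many hyperplanes. If (U) fails,
then $u_S\cdot(\pi-\pi')=0$ for two distinct vertices $\pi,\pi'$ of $P$. A
vertex is the unique solution of some $|A||\Omega|$ of the constraints
\eqref{eq:P}, read as equations, and these do not involve $u_S$. So by
Cramer's rule, $\pi-\pi'=f(u_R)$, where $f$ belongs to a fixed finite list of
vector-valued rational functions. As $f(u_R)\ne0$, the rational function
$(u_S,u_R)\mapsto u_S\cdot f(u_R)$ is not identically zero. Clearing
denominators, we see that (U) holds outside the zero sets of finitely many
nonzero polynomials. Such sets are closed and have measure zero.
\end{proof}

\subsection{Key proposition}

\begin{prop}\label{prop:key}
Assume \textup{(U)} and \textup{(S)}. If $W=V$, then some partitional
cheap-talk equilibrium pays $V$.
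\end{prop}

\begin{proof}
Let $(\sigma,\rho)$ be a cheap-talk equilibrium that pays $V$, and let $\pi$
be its outcome.

\emph{Step 1: Receiver does not mix on path.} Let $m$ be on path. For each
$a$ in the support of $\rho(\cdot|m)$, let $\pi_a$ be the outcome when
Receiver plays $a$ for sure after $m$ and nothing else changes. This profile
is still R-BR, so $\pi_a\in P$. Since
\[
\pi=\sum_a\rho(a|m)\,\pi_a
\]
is a maximizer, so is each $\pi_a$. By (U), $\pi_a=\pi$. Comparing the
probability of $a$ under these two outcomes gives $\rho(a|m)=1$.

\emph{Step 2: The state determines the action.} By Step 1, the on-path
messages offer Sender exactly the sure actions in $A_\pi$. By S-BR and (S),
in each state he induces his unique favorite action in $A_\pi$. The direct
profile of $\pi$ is therefore partitional. It is R-BR and pays $V$. It is
also S-BR, because every message leads to an action in $A_\pi$.
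\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We prove Kamenica and Lin's three-way version, stated here with each
condition negated.

\begin{theoremprime}
Under \textup{(U)}, \textup{(S)}, and \textup{(R)}, and hence generically,
these are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $W=V$;
\item[\textup{(ii)}] $V^p=V$;
\item[\textup{(iii)}] in some optimal profile, Receiver has a unique best
reply after each on-path message.
\end{enumerate}
\end{theoremprime}

\begin{proof}
Proposition~\ref{prop:key} shows that (i) implies (ii). The posteriors of a
partitional profile have the form $\mu_0(\cdot|E)$, so (ii) implies (iii)
by (R).

Now let $(\sigma,\rho)$ be as in (iii). Redefine $\rho$ off path to copy the
reply to some on-path message. The profile stays optimal, and to verify S-BR
we need only consider deviations $\sigma'$ that use on-path messages. For
small $\varepsilon>0$, the strategy
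$\sigma_\varepsilon=(1-\varepsilon)\sigma+\varepsilon\sigma'$ has the same
on-path messages as $\sigma$ and nearby posteriors. Receiver's best replies
were strict, so $(\sigma_\varepsilon,\rho)$ is R-BR. Therefore
\[
V\ge U_S(\sigma_\varepsilon,\rho)
=(1-\varepsilon)V+\varepsilon\,U_S(\sigma',\rho),
\]
and $U_S(\sigma',\rho)\le V$. Thus $(\sigma,\rho)$ is a cheap-talk
equilibrium, which gives (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:talk}}\label{app:talk}

Generically, (U) and (S) hold. If $W=V$, Proposition~\ref{prop:key} then
gives $W^p=V=W$. \qed

\subsection{Proof of Theorem \ref{thm:scope}}

Condition (U) was used only in Step 1 of Proposition~\ref{prop:key}, and (R)
only to pass from (ii) to (iii). So it suffices to show that, in both cases
of Theorem~\ref{thm:scope}, (S) holds and Receiver never mixes on path in an
optimal profile. We use the idea, found in \citet{LM}, of reducing to the
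vertices of Receiver's best-reply regions.

Let $K_a$ be the convex cone of vectors $x\in\mathbb R_+^\Omega$ with
$x\cdot u_R(a)\ge x\cdot u_R(c)$ for all $c$. An outcome $\pi$ lies in $P$
exactly when $\pi(a,\cdot)\in K_a$ for all $a$. For $a\ne b$, let
$B_{ab}=\Delta\Omega\cap K_a\cap K_b$. We claim that
\begin{equation}\label{eq:vertex}
\nu\cdot u_S(a)\ne\nu\cdot u_S(b)
\quad\text{whenever $\nu$ is a vertex of $B_{ab}$ or of $\Delta\Omega$.}
\end{equation}
This is clear when $u_S(a,\omega)=v(a)$ with $v$ injective. For the other
case, note that both polytopes are cut out of the hyperplane
$\sum_\omega\nu(\omega)=1$ by homogeneous constraints given by Receiver's
rows and the unit rows of $T^a$. A vertex is thus orthogonal to at least
$|\Omega|-1$ of those rows. If it were also orthogonal to $u_S(b)-u_S(a)$,
then $T^a$ would have $|\Omega|$ linearly dependent rows, contrary to
scant-indifferences. This proves \eqref{eq:vertex}, and the vertices of
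$\Delta\Omega$ give (S).

Suppose that, in an optimal profile with outcome $\pi$, Receiver plays both
$a$ and $b$ after an on-path message $m$. Write $\mu_m\in B_{ab}$ as a convex
combination of vertices of $B_{ab}$, and let $\nu$ be one with positive
weight. Then
\[
\pi(a,\cdot)=\sum_{m'\text{ on path}}\Pr(m')\,\rho(a|m')\,\mu_{m'}
\]
is a nonnegative combination of elements of $K_a$ in which $\nu$ has a
positive coefficient. Hence $\pi(a,\cdot)\pm\varepsilon\nu\in K_a$ for small
$\varepsilon>0$, and likewise $\pi(b,\cdot)\pm\varepsilon\nu\in K_b$. We can
therefore move $\varepsilon\nu$ from $\pi(a,\cdot)$ to $\pi(b,\cdot)$, or the
other way, without leaving $P$. By \eqref{eq:vertex}, one of the two moves
raises Sender's payoff, a contradiction. \qed

\end{document}
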